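\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\bK}{\mathbb K}
\newcommand{\bV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hT}{\hat T}
\newcommand{\tW}{\tilde W}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Lie}{Lie}
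\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\pagestyle{plain}

\title{Modularity and Theta series for the K-theory of Equivariant loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected compact Lie group and $M$ a finite
$G$-complex. Kitchloo used the dominant K-theory of the loop space $LM$ to
build a sheaf on a universal elliptic curve. He showed that its stalks are
cohomological in $M$, and that it is modular if $M$ is a GKM-space. We prove
that for every $M$ this sheaf is coherent, modular, and isomorphic to
Grojnowski's sheaf twisted by a theta line bundle. We then pass from stalks to
global sections. The sections of Kitchloo's sheaf can fail to be exact in $M$
at any positive level. In contrast, the corresponding homology sheaf has no
higher cohomology at any positive level, and its sections form a homology
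theory. Theta series identify the Weyl invariant sections with the affine Weyl
coinvariants of the uncompleted K-homology of $LM$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction:}

Witten's interpretation of elliptic genera as indices on a loop space suggests
that the elliptic cohomology of a space $M$ is a form of rotation equivariant
K-theory of $LM$. Kitchloo and Morava \cite{KM} made this precise at the Tate
curve. If a compact Lie group $G$ acts on $M$, then the loop group acts on $LM$,
and positive energy representations enter. Their characters are theta functions
\cite{Kac}, and they are classified by twisted K-theory \cite{FHT} or by
dominant K-theory \cite{Ki}. Theta functions are also the coefficients of
Grojnowski's equivariant elliptic cohomology \cite{G}, a sheaf obtained by gluing
the Borel cohomology of fixed point sets.

In \cite{K}, Kitchloo connects these two pictures. Let $G$ be simple and simply
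connected, with maximal torus $T$ and Weyl group $W$. From the level $k$ dominant
K-theory of $LM$ he constructs a $W$-equivariant sheaf ${}^k\cG^*(M)$ on the
family of abelian varieties $\cE_T\to\fh$ attached to $T$ over the upper half
plane. His main theorem says that each stalk is a cohomological functor of the
finite $G$-complex $M$. He computes the invariant sections for a point and for
$G/T$, and proves modularity for GKM-spaces. Two questions are left open in the
last section of \cite{K}: whether the sheaf is modular for every $M$, and whether
it agrees with Grojnowski's.

The closest later work is Spong's thesis \cite{Sp1}. It identifies Kitchloo's
sheaf with Grojnowski's over a fixed elliptic curve, provided that $M$ is
equivariantly formal. Modular models of Grojnowski's theory have been built by
other means: from the Borel cohomology of double loop spaces \cite{Sp2}, and from
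differential forms \cite{BT}. See \cite{BK} for an algebro-geometric
construction. Luecke \cite{Lu} defines an integral theory by a $q$-adic
completion of the K-theory of the inertia groupoid, and relates it to those of
Grojnowski and Kitchloo after complexification. Berest and Ramadoss \cite{BR}
compute twisted global sections for a particular family of spaces.

Our first result answers both of Kitchloo's questions, with no hypothesis on the
finite complex $M$. In Section \ref{locality} we show that ${}^k\cG^*(M)$ is
coherent and is a cohomology theory of sheaves (theorem \ref{coherent}). In
Section \ref{modularity} we show that it carries a natural action of
$W\times\SL_2(\Z)$ and restricts to Grojnowski's twisted sheaf on every fiber
(theorem \ref{modular}). The double cover that appears in \cite{K} is not needed.

The strongest form of Kitchloo's theorem that one could ask for is that the
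invariant \emph{global sections}, and not only the stalks, are exact in $M$, and
that they are computed by the loop space. For ${}^k\cG^*$ exactness fails at
every positive level (example \ref{failure}). Our second result is that both
statements hold, at every positive level and for every finite $M$, for the sheaf
${}^k\cG_*(M)$ built in the same way from K-\emph{homology}. Let $\T$ be the
rotation group, with character $q$. Let $u$ be the central character and $\tW$
the affine Weyl group. In Sections \ref{filtration} and \ref{theta} we prove
that, for $k>0$, the higher cohomology of ${}^k\cG_*(M)$ vanishes, and that
summation over $\tW$ is an isomorphism
\[
\big(K_*^{\T\times T}(LM)\,u^k\big)_{\tW}\otimes_{\C[q^{\pm1}]}\cO(\fh)
\ \xrightarrow{\ \cong\ }\ \Gamma\big(\cE_T,{}^k\cG_*(M)\big)^W
\]
(theorem \ref{main}). Both sides are homology theories in $M$, with values in free
$\cO(\fh)$-modules of finite rank. The left side involves no completion, and it
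acquires an action of $\SL_2(\Z)$ from the right side. For a point one recovers
the span of the level $k$ characters, and for a representation sphere one finds
Appell--Lerch sums. In Section \ref{duality} we use duality to return to
cohomology. If $M$ is a compact invariant domain in a representation of Dynkin
index $\ell$, then for $k>\ell$ the sheaf ${}^k\cG^*(M)$ has no higher
cohomology, and we compute its sections (theorem \ref{cohomology}). This range is
sharp.

We use several ideas from earlier work. The inverse limit over finite subcomplexes
of $LM$, and its localization to fixed loops, are from \cite{K} and were developed
in \cite{Sp1,Sp2}. The holomorphic Chern character is due to Rosu \cite{R}. The
modular action rescales Borel cohomology according to degree, as in
\cite{Sp2,BT}. The argument of Section \ref{filtration} is a loop space version of
the degeneration of the orbit filtration in equivariant homology, which was proved
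by Allday, Franz and Puppe \cite{AFP} and goes back to Duflot \cite{D}.

Our conventions are as follows. All (co)homology has complex coefficients. Groups
act on classes and functions by pullback, written $g^*$; on homology this means
$(g^{-1})_*$. A space or pair is called finite if it is equivariantly homotopy
equivalent to a finite CW complex or pair. A finite $G$-pair is a finite $T$-pair
\cite{I}. Statements made for spaces extend to pairs by passing to mapping cones.

\section{Background on equivariant K-theory and the fixed points of $LM$:}
\label{back}

We allow $G$ to be any compact connected Lie group. Let $T$ be a maximal torus, of
rank $n$, and put $\Lambda=\pi_1(T)$, $\Sigma=\Lambda\otimes\R$ and
$\tW=\Lambda\rtimes W$. Let $e:\Sigma\to T$ be the exponential map, with kernel
$\Lambda$. Fix a $W$-invariant, positive definite, even integral form
$\langle\,,\rangle$ on $\Lambda$, and write $\beta^\flat=\langle\beta,-\rangle$.
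The setting of \cite{K} is that of a simple, simply connected group with its basic
form. That form is always even, since $\Lambda$ is spanned by the coroots and
these have square length $2$, $4$ or $6$.

Put $\T=\R/\Z$ and $\hT=\T\times T$. Let $R=R(\hT)$ be the complexified
representation ring. It has a basis of characters $q^iz^\lambda$. Let
$X=\fh\times\Sigma_\C$, with structure sheaf $\cO$. The map
\[
\chi:X\to\hT_\C,\qquad q=e^{2\pi i\tau},\quad z^\lambda=e^{2\pi i\lambda(h)},
\]
is a local biholomorphism, so $\cO$ is flat over $R$. Each point of $X$ is
uniquely of the form $x=(\tau,\tau x_1+x_2)$ with $x_1,x_2\in\Sigma$.

The group $\cN=\Lambda^2\rtimes W$ acts on $X$, with $(\beta_1,\beta_2)$ sending
$h$ to $h+\tau\beta_1+\beta_2$. Let $\pi:\cE_T=X/\Lambda^2\to\fh$ be the
projection. Introduce a $W$-invariant symbol $u$, with
\begin{equation}\label{level}
(\beta_1,\beta_2)^*u=u\,z^{\beta_1^\flat}\,q^{\langle\beta_1,\beta_1\rangle/2}.
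\end{equation}
Then $\cO u^k$ descends to a line bundle $\cO(k)$ on $\cE_T$, which is ample on
the fibers of $\pi$ if $k>0$. It is denoted $\mathcal L^{-k}$ in \cite{K}.

For a $G$-space $M$, let $LM$ be the space of continuous loops. Let $\hT$ act on
it by $((s,t)\gamma)(\theta)=t\gamma(\theta-s)$, and let $\beta\in\Lambda$ act by
$(\beta\gamma)(\theta)=e(\theta\beta)\gamma(\theta)$. Then
$\beta(s,t)\beta^{-1}=(s,t\,e(s\beta))$, which corresponds to the translation
$h\mapsto h+\tau\beta$. Together with the normalizer of $T$, this gives an action
of $\tW$ on the $\hT$-equivariant K-groups of $LM$. The group $\cN$ acts through
$(\beta_1,\beta_2)w\mapsto\beta_1w$. In the setting of \cite{K}, the level $k$
dominant K-theory of $LM$ for the maximal torus of the extended loop group is
$K^*_{\hT}(LM)u^k$, with the action \eqref{level}.

Let $A$ be a torus. We write $K^A_*$ for equivariant K-homology \cite{LMS}; it
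commutes with unions of subcomplexes. If $Y$ is finite, with Spanier--Whitehead
dual $DY$, then $K^A_m(Y)=K_A^{-m}(DY)$. We define $H^A_m(Y)=H_A^{-m}(DY)$, where
$H_A^*$ is Borel cohomology. The dual of an orbit $A/S_+$ is a desuspension of
$A/S_+$, so $DY$ is a finite $A$-spectrum with cells of the same orbit types as
$Y$.

\begin{claim}\label{inflation}
Let $S\subseteq A$ be a closed subgroup and $E$ a finite $A/S$-spectrum. Inflation
induces isomorphisms
\[
K^*_{A/S}(E)\otimes_{R(A/S)}R(A)\cong K_A^*(E),\qquad
H^*_{A/S}(E)\otimes_{H^*_{A/S}(pt)}H_A^*(pt)\cong H_A^*(E).
\]
\end{claim}

\begin{proof}
Both ring extensions are free, so these are maps of cohomology theories. They are
isomorphisms on orbits.
\end{proof}

For an arbitrary $\hT$-space $Y$, we choose a CW approximation and let $Y_\alpha$
range over its finite subcomplexes. Maps and homotopies carry finite subcomplexes
into finite subcomplexes. Hence the pro-system $\{K^*_{\hT}(Y_\alpha)\}$ is a
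functor of the weak equivariant homotopy type of $Y$. We need the following form
of Segal's localization theorem \cite{S}.

\begin{claim}\label{localize}
Let $\cS$ be a set of closed subgroups of $\hT$ that is closed under passing to
larger subgroups. Let $P$ be a flat $R$-algebra, or a sheaf of such, with
$R(S)\otimes_RP=0$ for all $S\notin\cS$. Suppose that $f:Y\to Y'$ is a weak
equivalence on $S$-fixed points for all $S\in\cS$. Then $f$ induces an isomorphism
on $K^{\hT}_*(-)\otimes_RP$, and an isomorphism of the pro-systems
$\{K^*_{\hT}(-_\alpha)\otimes_RP\}$.
\end{claim}

\begin{proof}
We may assume that $Y$ and $Y'$ are CW complexes. The cells with isotropy in $\cS$
form a subcomplex $Y^{\cS}$. The other cells have trivial K-groups after tensoring
with $P$. So $Y_\alpha\cap Y^{\cS}\subseteq Y_\alpha$ induces an isomorphism for
every $\alpha$, and we may replace $f$ by its restriction $Y^{\cS}\to Y'^{\cS}$.
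This map is a weak equivalence on the fixed points of every isotropy group of its
source or target. By the equivariant Whitehead theorem it is a homotopy
equivalence.
\end{proof}

Call a closed subgroup of $\hT$ \emph{transverse} if it surjects onto $\T$. Given
a closed subgroup $F\subseteq T$ and $v\in e^{-1}(F)$, define
\[
\rho_v:\hT\to T/F,\quad\rho_v(s,t)=t\,e(-sv)F,\qquad\quad S(F,v)=\ker\rho_v.
\]
These depend only on $v$ modulo $\Lie(F)$.

\begin{claim}\label{loops}
If $S$ is transverse and $(1,v)\in\Lie(S)$, then $S=S(F,v)$ with $F=S\cap T$. The
fixed point space $LM^S$ is
\[
Z(F,v):=\{\theta\mapsto e(\theta v)m\ |\ m\in M^F\}.
\]
Evaluation at $0$ identifies $Z(F,v)$ with $M^F$, on which $\hT$ acts through
$\rho_v$. An element $\beta\in\Lambda$ carries $Z(F,v)$ to $Z(F,v+\beta)$ and
induces the identity of $M^F$.
\end{claim}

\begin{proof}
The group $S$ is generated by $F$ and the elements $(s,e(sv))$, $s\in\R$. Taking
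$s=1$ gives $e(v)\in F$. A loop is fixed by all $(s,e(sv))$ exactly when
$\gamma(\theta)=e(\theta v)\gamma(0)$. The remaining statements follow from the
formulas for the actions.
\end{proof}

\section{The sheaves ${}^k\cK$ over $\fh\times\Sigma_\C$, and locality:}
\label{locality}

\begin{defn}
For a finite $G$-space $M$, define $\cN$-equivariant sheaves on $X$ by
\[
\cK^m(M)=\varprojlim_\alpha\big(K^m_{\hT}((LM)_\alpha)\otimes_R\cO\big),\qquad
\cK_m(M)=K_m^{\hT}(LM)\otimes_R\cO.
\]
For a pair $(M,M')$ we use $(LM,LM')$. For $k\in\Z$, put ${}^k\cK=\cK\,u^k$, and
let ${}^k\cG$ be the $W$-equivariant sheaf on $\cE_T$ to which it descends.
\end{defn}

Replace $M$ by a finite $T$-CW complex. Choose a finite set $\Phi$ of characters
of $T$ such that each isotropy group is an intersection of kernels of elements of
$\Phi$. The empty intersection is $T$. For $x\in X$, put
\[
\Phi_x=\{\lambda\in\Phi\ |\ \lambda(x_1),\lambda(x_2)\in\Z\},\qquad
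F_x=\bigcap_{\lambda\in\Phi_x}\ker\lambda,\qquad Z_x=Z(F_x,x_1).
\]
The group $F_x$ contains $e(x_1)$ and $e(x_2)$, and it lies in every isotropy
group that contains these two elements. So $M^{F_x}$ is their common fixed point
set. Define
\[
p_x:X\to\Sigma_\C,\qquad p_x(\tau,h)=h-\tau x_1-x_2.
\]
If $\lambda$ is a character of $T/F_x$, then $\rho_{x_1}^*z^\lambda$ is the
function $e^{2\pi i\lambda(p_x)}$ on $X$.

Since $\Phi$ is finite, $x$ has a neighborhood $U_x$ such that
$\lambda(y_1)=\lambda(x_1)$ and $\lambda(y_2)=\lambda(x_2)$ for all $y\in U_x$ and
$\lambda\in\Phi_y$. For $y\in U_x$ it follows that
\begin{equation}\label{near}
F_x\subseteq F_y,\qquad Z_y=Z(F_y,x_1)\subseteq Z_x,\qquad
p_x\equiv p_y\ \bmod\ \Lie(F_y)_\C.
\end{equation}

\begin{thm}\label{coherent}
The inclusion $Z_x\subseteq LM$ induces isomorphisms over $U_x$:
\[
\cK^m(M)\cong K^m_{T/F_x}(M^{F_x})\otimes_{R(T/F_x)}\cO,\qquad
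\cK_m(M)\cong K_m^{T/F_x}(M^{F_x})\otimes_{R(T/F_x)}\cO.
\]
Here $z^\lambda$ acts on $\cO$ as $e^{2\pi i\lambda(p_x)}$. The sheaves
${}^k\cK^*$ and ${}^k\cK_*$ are coherent. They form a cohomology theory and a
homology theory on finite pairs. The stalks of ${}^k\cK^*(M)$ are the groups
defined in \cite{K}.
\end{thm}

\begin{proof}
Let $\cS$ consist of the subgroups $S$ with $\chi(y)\in S_\C$ for some $y\in U_x$.
If $S\notin\cS$, then $R(S)\otimes_R\cO$ vanishes on $U_x$.

Suppose that $\chi(y)\in S_\C$ with $y\in U_x$. Every character $q^iz^\lambda$
that is trivial on $S$ then satisfies $i+\lambda(y_1)=0$ and $\lambda(y_2)\in\Z$.
Hence $(1,y_1)\in\Lie(S)$ and $e(y_2)\in S$. By claim \ref{loops} and
\eqref{near}, we get $LM^S\subseteq Z_y\subseteq Z_x$. So $Z_x\subseteq LM$ is a
homeomorphism on $S$-fixed points for every $S\in\cS$.

Now claims \ref{localize} and \ref{inflation} give the two isomorphisms, and
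coherence follows. They also show that the pro-sheaf defining $\cK^m(M)$ is
isomorphic over $U_x$ to a constant pro-sheaf. Its limit therefore commutes with
taking stalks, and the limit of the stalks is the definition used in \cite{K}.
Exactness and excision may be checked over $U_x$. There they hold because
$M\mapsto M^{F_x}$ preserves cofiber sequences and $\cO$ is flat over $R(T/F_x)$.
\end{proof}

\section{Modularity of ${}^k\cG(M)$, and Grojnowski's sheaf:}\label{modularity}

An element $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
$\SL_2(\Z)$ acts on $X$ by
\[
g(\tau,h)=\Big(\frac{a\tau+b}{j},\frac hj\Big),\qquad j=j(g,\tau)=c\tau+d.
\]
In real coordinates this is $(x_1,x_2)\mapsto(dx_1-cx_2,\,ax_2-bx_1)$. We obtain
an action of the group $\cN_2=\Lambda^2\rtimes(W\times\SL_2(\Z))$. We begin with
the classical action on the line bundle.

\begin{claim}\label{line}
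The formula $g^*u=u\exp(-\pi ic\langle h,h\rangle/j)$ extends \eqref{level} to an
action of $\cN_2$ on $\cO u$.
\end{claim}

\begin{proof}
Use the smooth frame $\tilde u=u\exp(-\pi i\langle x_1,h\rangle)$. Since
$dx_1-cx_2=jx_1-ch$, this frame is fixed by $\SL_2(\Z)$. It is also fixed by $W$.
The translation $(\beta_1,\beta_2)$ multiplies it by
\[
\exp\big(-\pi i\,(\langle\beta_1,\beta_2\rangle+\langle x_1,\beta_2\rangle
-\langle x_2,\beta_1\rangle)\big).
\]
This factor is unchanged if an element of $W\times\SL_2(\Z)$ is applied to both
$(x_1,x_2)$ and $(\beta_1,\beta_2)$. For the first term, this holds because the
form is even, so that $\langle\beta_1,\beta_2\rangle$ is invariant modulo $2$. The
relations of $\cN_2$ follow.
\end{proof}

Let $A$ be a torus. We regard $H_A^*(pt)$ and $R(A)$ as rings of functions on
$\Lie(A)_\C$, by setting $c_1(\lambda)=2\pi i\lambda$ and
$z^\lambda=e^{2\pi i\lambda}$. We write $H^{m+2*}$ for $\bigoplus_iH^{m+2i}$. For
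spaces, the next statement is due to Rosu \cite{R}.

\begin{claim}\label{chern}
For a finite $A$-spectrum $E$, the Chern character induces an isomorphism
\[
K^m_A(E)\otimes_{R(A)}\cO_{\Lie(A)_\C}\longrightarrow
H_A^{m+2*}(E)\otimes_{H_A^*(pt)}\cO_{\Lie(A)_\C}
\]
on a neighborhood of $0$. Its germ at $0$ is natural in $E$, and it commutes with
boundary maps and inflation.
\end{claim}

\begin{proof}
The usual Chern character takes values in $\prod_iH_A^{m+2i}(E)$. This is the
completion of the stalk at $0$ of the right side, and it contains that stalk by
Krull's theorem. We show that the image lies in the stalk.

First let $E=Y_+$ and $m=0$. The algebra $Q=H_A^{2*}(Y)$ is finite over
$H_A^*(pt)$, so the right side is the direct image of the structure sheaf of the
analytic space $\Spec Q$. The Chern character of a vector bundle of rank $r$ is a
universal entire function of $c_1,\dots,c_r\in Q$. It is therefore a holomorphic
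function on that space. Reduced groups and odd degrees follow by splitting off the
base point and suspending.

A general $E$ has the form $S^{-V}\wedge Y$, with $V$ a complex representation and
$Y$ a finite based complex. The Thom isomorphisms commute with the Chern character
up to a product of factors $(e^{2\pi i\lambda}-1)/2\pi i\lambda$, and these are
units in the ring of germs at $0$. So the image lies in the stalk in this case
too.

We thus get a map of cohomology theories on stalks at $0$. It commutes with
inflation because the usual Chern character does. On the orbit $A/S$ it is the
identity of the ring of holomorphic germs on $\Lie(S)_\C$. So it is always an
isomorphism. Both sheaves are coherent, so it extends to an isomorphism near $0$.
\end{proof}

Pull this isomorphism back along $p_x$, and apply theorem \ref{coherent}. After
shrinking $U_x$ we obtain isomorphisms
\[
\kappa_x:\cK^m(M)\xrightarrow{\ \cong\ }
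\cH_x:=H^{m+2*}_{T/F_x}(M^{F_x})\otimes_{p_x}\cO\qquad\text{over }U_x.
\]
The notation $\otimes_{p_x}$ means that polynomial functions on $\Lie(T/F_x)_\C$
act on $\cO$ by composition with $p_x$.

\begin{claim}\label{glue}
If $U_x$ is small enough and $y\in U_x$, then the germ of $\kappa_y\kappa_x^{-1}$
at $y$ is the composite of the isomorphisms
\[
(\cH_x)_y\xrightarrow{\ \mathrm{restriction}\ }
H^{m+2*}_{T/F_x}(M^{F_y})\otimes_{p_x}\cO_y
\xleftarrow{\ \mathrm{inflation}\ }(\cH_y)_y.
\]
For homology the same holds with $DM^{F_x}$, $DM^{F_y}$ and $-m$ in place of
$M^{F_x}$, $M^{F_y}$ and $m$, and with the first arrow reversed.
\end{claim}

\begin{proof}
The second arrow is defined because $p_x\equiv p_y$ modulo $\Lie(F_y)_\C$. By
\eqref{near}, the corresponding diagram in K-theory is the transition map between
the two descriptions in theorem \ref{coherent}. The Chern character commutes with
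restriction and inflation on a neighborhood of the origin. Only finitely many
groups $F_y$ occur, so one neighborhood works for all of them.
\end{proof}

\begin{thm}\label{modular}
Let $(M,M')$ be any finite $G$-pair, and let $k\in\Z$.
\begin{enumerate}[(i)]
\item The actions of $\cN$ on ${}^k\cK^m(M,M')$ and ${}^k\cK_m(M,M')$ extend to
actions of $\cN_2$. These are natural in the pair and commute with boundary maps.
In particular, $W\times\SL_2(\Z)$ acts on the sheaves ${}^k\cG$ and on their
cohomology groups.
\item The restriction of ${}^k\cG^*(M)$ to each fiber of $\pi$ is naturally and
$W$-equivariantly isomorphic to Grojnowski's sheaf tensored with $\cO(k)$.
\end{enumerate}
\end{thm}

\begin{proof}
By claim \ref{line} we may take $k=0$. We treat cohomology. The proof for homology
is the same, using duals.

Let $g\in\Lambda^2\rtimes\SL_2(\Z)$, and let $j$ be the automorphy factor of its
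image in $\SL_2(\Z)$. The formulas for the action on $X$ give
\[
F_{gx}=F_x,\qquad p_{gx}\circ g=p_x/j.
\]
Define a map from the pullback of $\cH_{gx}$ along $g$ to $\cH_x$ by
\begin{equation}\label{action}
g^*(\xi\otimes f)=\xi\otimes j^{-i}\,(f\circ g),\qquad
\xi\in H_{T/F_x}^{m+2i}(M^{F_x}).
\end{equation}
Multiplying $\xi$ by a linear function $\lambda$ raises $i$ by one, while
$\lambda(p_{gx})\circ g=\lambda(p_x)/j$. So \eqref{action} respects the tensor
product. Through $\kappa_{gx}$ and $\kappa_x$ it defines an isomorphism
$g^*\cK^m\to\cK^m$ near $x$.

The same formula defines $g^*$ on the middle term in claim \ref{glue}. Restriction
and inflation preserve degree, so they commute with $g^*$. Hence, for $y$ near
$x$, the isomorphisms defined at $x$ and at $y$ have the same germ at $y$. They
therefore glue to an isomorphism of sheaves on $X$. The identity
$j(g_1g_2,\tau)=j(g_1,g_2\tau)j(g_2,\tau)$ shows, stalk by stalk, that we have
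defined a group action.

If $g$ is a translation, then $j=1$. By the last statement of claim \ref{loops},
formula \eqref{action} is then the given action of $\Lambda^2$.

Enlarging $\Phi$ does not change $M^{F_x}$, and it changes $\cH_x$ by inflation.
So the action does not depend on $\Phi$. Choosing a common $\Phi$, we see that the
action is natural for maps of $T$-complexes and commutes with boundary maps. The
construction is also natural for automorphisms of $T$. An element of the
normalizer of $T$ acts on $M$ equivariantly over such an automorphism. Hence $W$
commutes with $\SL_2(\Z)$, and (i) is proved.

For (ii), fix $\tau$. By definition \cite{G} (see also \cite{Sp1}), Grojnowski's
sheaf is given near $x$ by $H_T^*(M^{F_x})\otimes\cO$, where the origin of
$\Sigma_\C$ has been translated to $x$. The chart at $x$ is glued to the chart at
a nearby point $y$ in two steps. One first restricts to $M^{F_y}$. One then
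translates by $y-x$, which is possible because this vector is tangent to a
subgroup acting trivially on $M^{F_y}$, so that the cohomology is inflated from
the quotient. By claim \ref{inflation}, his charts are the restrictions of the
sheaves $\cH_x$ to the fiber. His gluing maps are then those of claim \ref{glue}.
The maps $\kappa_x$ therefore assemble to the required isomorphism, which is
$W$-equivariant by naturality.
\end{proof}

\begin{remark}
For a GKM-space, the action in \cite{K} is defined through the injection
$\cK^0(M)\to\cK^0(M^T)$. By naturality it agrees with ours. The classes of $M^T$
have degree zero in that case, which is why no factor $j^{-i}$ appears in
\cite{K}.
\end{remark}

\section{The K-homology of $LM$ and the orbit filtration:}\label{filtration}

Let $\B\subset\cO(\fh)$ be the principal ideal domain obtained from $\C[q^{\pm1}]$
by inverting $1-q^i$ for all $i\geq1$. Put $R_\B=R\otimes_{\C[q^{\pm1}]}\B$, and
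for a finite $T$-pair define
\[
\bK_m(M,M')=K_m^{\hT}(LM,LM')\otimes_RR_\B.
\]
This is an $R_\B$-module with a semilinear action of $\Lambda$, and
$\cK_m=\bK_m\otimes_{R_\B}\cO$.

\begin{claim}\label{orbits}
The functor $\bK_*$ is a homology theory on finite $T$-pairs. For an orbit $T/F$,
the inclusions $Z(F,v)\subseteq L(T/F)$ induce an isomorphism
\[
\bigoplus_{v\in e^{-1}(F)/\Lie(F)}K_*^{\hT}(Z(F,v))\otimes_RR_\B
\ \cong\ \bK_*(T/F).
\]
\end{claim}

\begin{proof}
If $S$ is not transverse, then $q^i=1$ in $R(S)$ for some $i\geq1$. So claim
\ref{localize} applies with $P=R_\B$ and $\cS$ the set of transverse subgroups. By
claim \ref{loops}, the functor $M\mapsto LM^S$ is $M\mapsto M^{S\cap T}$ for such
$S$. This gives excision. The other axioms are clear.

Now take $M=T/F$ and $S=S(F',v')$. The space $LM^S$ is $Z(F,v')$ if
$F'\subseteq F$, and is empty otherwise. The orbit $Z(F,v)=\hT/S(F,v)$ is fixed by
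$S$ exactly when $F'\subseteq F$ and $v\equiv v'$ modulo $\Lie(F)$. So
$\coprod_vZ(F,v)\to LM$ is a homeomorphism on $S$-fixed points.
\end{proof}

\begin{defn}
Let $F\subseteq T$ be a closed subgroup, $v\in e^{-1}(F)$, and $\zeta\in T/F$.
Let $\C_\zeta$ be the $R(T/F)$-module given by evaluation at $\zeta$, and put
\[
P_0=\C_\zeta\otimes_{R(T/F)}R_\B,
\]
where $R(T/F)$ maps to $R_\B$ by $\rho_v^*$. The lattice
$\Lambda_F=\Lambda\cap\Lie(F)$ fixes the image of $\rho_v^*$, so it acts on $P_0$
through the second factor. We call the induced module
\[
P=\bigoplus_{\beta\in\Lambda/\Lambda_F}\beta^*P_0
\]
a standard module of dimension $\dim F$.
\end{defn}

If $r=\dim F$, then $P_0$ is a localization of the coordinate ring of a coset of
$S(F,v)_\C$. This coset is a smooth variety of pure dimension $r+1$. Hence every
nonzero element of $P$ has an annihilator $I\subset R$ with $\dim R/I=r+1$.

\begin{thm}\label{standard}
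For every finite $T$-pair, $\bK_m(M,M')$ has a finite filtration by
$\Lambda$-invariant submodules whose successive quotients are standard modules.
\end{thm}

\begin{proof}
Assume that $(M,M')$ is a CW pair. Let $M_r$ be the union of $M'$ and the cells
whose isotropy has dimension at least $r$. Then $M_0=M$ and $M_{n+1}=M'$.

Consider pairs $(C,v)$, where $C\subseteq T$ is a subtorus of dimension $r$ and
$v$ is a rational point of $\Sigma/\Lie(C)$. Let $F=F(C,v)$ be the group generated
by $C$ and $e(v)$. It is closed, with identity component $C$. The inclusions of
the spaces $Z(F,v)$ induce a map
\begin{equation}\label{layer}
\bigoplus_{(C,v)}K_*^{T/F}(M_r^F,M_{r+1}^F)\otimes_{R(T/F)}R_\B
\longrightarrow\bK_*(M_r,M_{r+1}).
\end{equation}
Both sides are homology theories in the pair $(M_r,M_{r+1})$, and the relative
cells have orbit types $T/F'$ with $\dim F'=r$. For such an orbit, the summand
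$(C,v)$ vanishes unless $C$ is the identity component of $F'$ and $e(v)\in F'$. So
for such an orbit \eqref{layer} is the isomorphism of claim \ref{orbits}. By
induction on cells, \eqref{layer} is an isomorphism.

The lattice $\Lambda$ permutes the summands by translating $v$. There are finitely
many isotropy groups, so only finitely many $\Lambda$-orbits of summands are
nonzero. The stabilizer of $(C,v)$ is $\Lambda_F$. It fixes $Z(F,v)$ pointwise, so
it acts on the summand through the factor $R_\B$.

The relative cells of $(M_r^F,M_{r+1}^F)$ have finite isotropy in $T/F$. Hence
$K_m^{T/F}(M_r^F,M_{r+1}^F)$ is finite dimensional, and its composition factors
have the form $\C_\zeta$ with $\zeta$ of finite order. Since $R_\B$ is flat over
$R(T/F)$, it follows that $\bK_m(M_r,M_{r+1})$ has a finite filtration by standard
modules of dimension $r$.

We now show, by descending induction on $r$, that $\bK_*(M_r,M')$ is filtered by
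standard modules of dimension at least $r$. Consider the boundary map
\[
\bK_m(M_r,M_{r+1})\longrightarrow\bK_{m-1}(M_{r+1},M').
\]
Every element of the source has an annihilator $I$ with $\dim R/I\leq r+1$. By
induction, every nonzero element of the target has an annihilator $I$ with
$\dim R/I\geq r+2$. So the boundary map is zero, and we get exact sequences
\[
0\to\bK_m(M_{r+1},M')\to\bK_m(M_r,M')\to\bK_m(M_r,M_{r+1})\to0.\qedhere
\]
\end{proof}

\section{Theta series and the global sections of ${}^k\cG_*(M)$:}\label{theta}

In this section $k>0$, and ${}^k\bK_m=\bK_m\,u^k$. The sections of a coherent
sheaf over an open set form a Fr\'echet space. Maps of coherent sheaves are
continuous, and the sections of a coherent subsheaf form a closed subspace
\cite[Ch.~V]{GR}. Convergence refers to this topology.

\begin{claim}\label{converge}
For $\xi\in\bK_m(M,M')$, the series
\[
\Theta(\xi u^k)=\sum_{\beta\in\Lambda}\beta^*(\xi u^k)
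\]
converges absolutely, locally on $X$, to a $\Lambda^2$-invariant section of
${}^k\cK_m(M,M')$.
\end{claim}

\begin{proof}
By $\B$-linearity we may assume that $\xi=f_*\eta$, where
$f:(Y,Y')\to(LM,LM')$ is a map from a finite $\hT$-CW pair. Choose a finite set
$\Psi$ of characters of $\hT$ such that each isotropy group of $Y$ is an
intersection of kernels of elements of $\Psi$. Fix $x\in X$. For
$\beta\in\Lambda$, let $\Psi_\beta$ be the set of $\psi\in\Psi$ such that
$\beta^*\psi$ takes the value $1$ at $x$. There are finitely many possibilities
for $\Psi_\beta$. So it suffices to sum over those $\beta$ for which $\Psi_\beta$
is a given subset $\Psi'$.

Put
\[
S=\bigcap_{\psi\in\Psi'}\ker\psi,\qquad
\epsilon=\prod_{\psi\in\Psi\setminus\Psi'}(1-\psi).
\]
An isotropy group of $Y$ that does not contain $S$ lies in the kernel of some
$\psi\in\Psi\setminus\Psi'$. So a power $\epsilon^\nu$ annihilates
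$K^{\hT}_*(Y,Y^S\cup Y')$. By claim \ref{inflation} we can therefore write
$\epsilon^\nu\eta$ as a finite sum $\sum_lr_l\eta_l$. Here $r_l\in R$, and
$\eta_l$ is inflated from $K_m^{\hT/S}(Y^S,Y'^S)$.

Suppose that $\Psi_\beta=\Psi'$. Then $\chi(\beta x)\in S_\C$. As in the proof of
theorem \ref{coherent}, this gives $S=S(F,x_1+\beta)$ with $F=S\cap T$. Hence $f$
maps $Y^S$ into $Z(F,x_1+\beta)$. Evaluation at $0$ takes $\eta_l$ to a class in
$K_m^{T/F}(M^F,M'^F)$ that does not involve $\beta$. By claim \ref{loops},
$\beta^*f_*\eta_l$ is the image $\xi_l$ of this class under
$M^F\cong Z(F,x_1)\subseteq LM$. So $\xi_l$ is independent of $\beta$, and near
$x$ we have
\begin{equation}\label{term}
\beta^*(\xi u^k)=\sum_l\frac{\beta^*r_l}{(\beta^*\epsilon)^\nu}\,
z^{k\beta^\flat}q^{k\langle\beta,\beta\rangle/2}\ \xi_l\,u^k.
\end{equation}

Each factor of $\beta^*\epsilon$ has the form $1-q^iz^\lambda$, with $\lambda$ in
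a fixed finite set, and does not vanish at $x$. On a compact neighborhood of $x$,
the function $|q^iz^\lambda|$ is less than $1/2$ or greater than $2$ for all but
finitely many pairs $(i,\lambda)$. So $|\beta^*\epsilon|$ is bounded away from
zero on a smaller neighborhood, uniformly in $\beta$. On that neighborhood
$\beta^*r_l$ and $z^{k\beta^\flat}$ grow at most exponentially in $|\beta|$, while
$q^{k\langle\beta,\beta\rangle/2}$ has Gaussian decay.

Thus the coefficient of each of the finitely many fixed sections $\xi_lu^k$ is a
normally convergent series of holomorphic functions. The sum is invariant under
the first lattice by rearrangement. Each term is invariant under the second.
\end{proof}

\begin{defn}
For a finite $G$-pair, let ${}^k\bV_m(M,M')$ be the $\B$-module of coinvariants of
$\tW$ acting on ${}^k\bK_m(M,M')$.
\end{defn}

\begin{thm}\label{main}
Let $k>0$, and let $(M,M')$ be any finite $G$-pair.
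\begin{enumerate}[(i)]
\item ${}^k\bK_m(M,M')$ is a free $\B[\Lambda]$-module of finite rank, and
${}^k\bV_m(M,M')$ is a free $\B$-module of finite rank.
\item $R^p\pi_*\,{}^k\cG_m(M,M')=0$ and $H^p(\cE_T,{}^k\cG_m(M,M'))=0$ for $p>0$.
\item Summation over $\Lambda$, and over $\tW$, gives natural isomorphisms
\begin{align*}
{}^k\bK_m(M,M')_\Lambda\otimes_\B\cO_\fh&\ \cong\ \pi_*\,{}^k\cG_m(M,M'),\\
{}^k\bV_m(M,M')\otimes_\B\cO(\fh)&\ \cong\ \Gamma(\cE_T,{}^k\cG_m(M,M'))^W.
\end{align*}
\item The functor $\Gamma(\cE_T,{}^k\cG_*(-))^W$ is a homology theory on finite
$G$-pairs. It takes values in free $\cO(\fh)$-modules of finite rank with a
semilinear action of $\SL_2(\Z)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q$ be a term or a successive quotient of the filtration in theorem
\ref{standard}, and write $\cG(Q)$ for the sheaf on $\cE_T$ defined by
$Qu^k\otimes_{R_\B}\cO$. The functor $\cG(-)$ is exact. For a standard module, the
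summands $\beta^*P_0\otimes\cO$ have disjoint and locally finite supports, so
$\cG(P)$ is coherent. Hence every $\cG(Q)$ is coherent. By claim \ref{converge}
and the facts recalled before it, $\Theta$ converges for each $Q$ and commutes
with the inclusions and projections. We will prove the following statement for
each $Q$:
\begin{itemize}
\item[$(*)$] $Qu^k$ is free of finite rank over $\B[\Lambda]$, the sheaves
$R^p\pi_*\cG(Q)$ vanish for $p>0$, and $\Theta$ induces an isomorphism
$(Qu^k)_\Lambda\otimes_\B\cO_\fh\to\pi_*\cG(Q)$.
\end{itemize}
Suppose that $(*)$ holds for the outer terms of a short exact sequence. Then the
sequence splits over $\B[\Lambda]$, and it stays exact under $\pi_*\cG(-)$. So
$(*)$ holds for the middle term by the five lemma. It therefore suffices to treat
a standard module $P$, defined by $(F,v,\zeta)$.

For each character $\mu$ of $F$, choose an extension $\tilde\mu$ to $T$. The
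monomials $z^{\tilde\mu}$ form a $\B$-basis of $P_0$. By \eqref{level}, an element
$\beta\in\Lambda_F$ takes $z^{\tilde\mu}u^k$ to a unit of $\B$ times the basis
element indexed by $\mu+k\beta^\flat|_F$. The form is positive definite on
$\Lie(F)$. So this action of $\Lambda_F$ on the characters of $F$ is free and has
finitely many orbits. Let $\mu_1,\dots,\mu_d$ represent the orbits. Then the
elements $z^{\tilde\mu_l}u^k$ form a basis of $P_0u^k$ over $\B[\Lambda_F]$, and
hence of $Pu^k$ over $\B[\Lambda]$.

Lift $\zeta$ to $t\in T$, and let $U\subseteq\fh$ be open. The summands of $P$ have
disjoint supports and are permuted transitively by $\Lambda$. So a section of
$\pi_*\cG(P)$ over $U$ is the same as a $\Lambda_F$-invariant expression $fu^k$,
where $f$ is holomorphic on
\[
\{(\tau,z)\in U\times T_\C\ |\ z\in e(\tau v)\,t\,F_\C\}\ \cong\ U\times F_\C.
\]
Here $e$ has been extended to $\Sigma_\C$. Such a function has a unique Laurent
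expansion $f=\sum_\mu c_\mu z^{\tilde\mu}$ with $c_\mu\in\cO(U)$. By invariance,
it is determined by $c_{\mu_1},\dots,c_{\mu_d}$. The section
$\Theta(z^{\tilde\mu_l}u^k)$ has $c_{\mu_l}=1$, and its other $d-1$ distinguished
coefficients vanish. So these sections form a basis of $\pi_*\cG(P)$, and $\Theta$
is an isomorphism.

The sheaf $\cG(P)$ is the restriction of $\cO(k)$ to a submanifold of $\cE_T$ that
is smooth and proper over $\fh$. Each fiber of this submanifold is a finite
disjoint union of translates of an abelian subvariety. An ample line bundle on an
abelian variety has no higher cohomology \cite[\S16]{Mu}. By Grauert's base change
theorem, $R^p\pi_*\cG(P)=0$ for $p>0$. This proves $(*)$.

Apply $(*)$ to $Q=\bK_m(M,M')$. Since $\fh$ is Stein, the Leray spectral sequence
gives the rest of (ii). The map $\Theta$ commutes with $W$, and summation over $W$
identifies coinvariants with invariants. Also ${}^k\bV_m$ is a direct summand of
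the free $\B$-module $({}^k\bK_m)_\Lambda$, so it is free. This proves (i) and
(iii).

The long exact sequence of a pair in ${}^k\bK_*$ is an exact complex of free
modules over $\B[\Lambda]$, unbounded in both directions. This ring has finite
global dimension, so the complex is split exact. It therefore stays exact after
taking $\Lambda$-coinvariants, and then $W$-coinvariants. Hence ${}^k\bV_*$ is a
homology theory. The ring $\cO(\fh)$ is flat over $\B$, and $\Theta$ commutes with
boundary maps by continuity. So (iv) follows from (iii) and theorem \ref{modular}.
\end{proof}

\begin{remark}
The proof also gives the rank. With $r=\dim F$, the number of orbits above is
$d=|\pi_0F|\,k^r\det\Lambda_F$, where $\det$ is the Gram determinant. So the
vector bundle $\pi_*\,{}^k\cG_m(M,M')$ has rank
\[
\sum_{r=0}^n\ k^r\sum_{(C,v)}|\pi_0F|\cdot\det\Lambda_F\cdot
\dim K_m^{T/F}(M_r^F,M_{r+1}^F).
\]
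The inner sum runs over the $\Lambda$-orbits of the pairs in \eqref{layer}. The
hypothesis $k>0$ is needed, since $R^n\pi_*\cO(k)\neq0$ for $k\leq0$.
\end{remark}

\begin{remark}
Suppose that $G$ is simple and simply connected. In \cite{K}, the dominant
K-theory of $LM$ over the space of connections is described by a coefficient
system on the affine alcove. Its stalks are the invariants of the finite parabolic
subgroups of $\tW$. The homological counterpart has coinvariants as stalks, and
its homology is $H_*(\tW;{}^k\bK_m(M))$. By theorem \ref{main}(i), this is
concentrated in degree zero, where it equals ${}^k\bV_m(M)$. For a point,
${}^k\bV_0$ is free on the dominant weights of level $k$, and (iii) is Kitchloo's
description of the coefficients as $W$-invariant theta functions.
\end{remark}

\section{Duality and the global sections of ${}^k\cG^*(M)$:}\label{duality}

In this section $G$ is simple and simply connected, with its basic form. We first
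show that theorem \ref{main}(iv) has no analogue for the cohomology sheaf.

\begin{example}\label{failure}
Let $G=\SU(2)$ and $k>0$. Let $V$ be the sum of $\ell$ copies of $\C^2$, with unit
disc $D(V)$ and unit sphere $S(V)$. By theorem \ref{coherent} and the Thom
isomorphism, ${}^k\cG^1(D(V),S(V))=0$. Moreover, ${}^k\cG^0(S(V))$ is the quotient
of ${}^k\cG^0(D(V))=\cO(k)$ by the sections that vanish to order $2\ell$ along the
zero section. The $W$-invariant global sections of $\cO(k)$ have rank $k+1$, and
those of the quotient have rank $\ell$. For $\ell>k+1$, the sequence of invariant
global sections of the pair is therefore not exact.
\end{example}

Now let $V$ be any unitary representation of $G$. Its weights, counted with
multiplicity, satisfy $\sum\lambda=0$ and
$\sum\lambda(h)^2=\ell\langle h,h\rangle$, where $\ell$ is the Dynkin index. Let
$\vartheta(\tau,t)$ be the odd Jacobi theta function. It has simple zeros along
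$t\in\Z\tau+\Z$, and for integers $i,i'$ it satisfies
\[
\vartheta(\tau,t+i\tau+i')=(-1)^{i+i'}\,q^{-i^2/2}\,e^{-2\pi\sqrt{-1}\,it}\,
\vartheta(\tau,t).
\]
Let $\vartheta_V$ be the product of $\vartheta(\tau,\lambda(h))$ over the nonzero
weights of $V$. Then $\vartheta_Vu^\ell$ is $\cN$-invariant.

\begin{thm}\label{cohomology}
Let $M\subset V$ be a compact, smooth, $G$-invariant submanifold of codimension
zero, for instance a tubular neighborhood of a closed $G$-manifold. For all $k$
there is a $W$-equivariant isomorphism
\[
{}^k\cG^m(M)\cong{}^{k-\ell}\cG_{-m}(M,\partial M).
\]
For $k>\ell$, the sheaf ${}^k\cG^m(M)$ has no higher direct images and no higher
cohomology, and
\[
\Gamma(\cE_T,{}^k\cG^m(M))^W\cong
{}^{k-\ell}\bV_{-m}(M,\partial M)\otimes_\B\cO(\fh).
\]
The bound $k>\ell$ for the vanishing of higher direct images is sharp.
\end{thm}

\begin{proof}
Let $\Phi$ be the set of weights of $V$, and let $S^V$ be the one point
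compactification. The Bott class of $S^{V^T}$, included as constant loops, defines
a section $\sigma$ of $\cK_0(S^V,\infty)$. It is $\cN$-invariant, because $T$
fixes $V^T$ and its normalizer acts complex linearly.

Over $U_x$, the sheaf $\cK_0(S^V,\infty)$ is free of rank one on the Bott class of
$S^{V^{F_x}}$. The section $\sigma$ is this generator times the Euler class of
$V^{F_x}/V^T$. Up to a unit, the Euler class is the product of the functions
$1-e^{2\pi i\lambda(p_x)}$ over the nonzero weights $\lambda\in\Phi_x$, with
multiplicity. Near $x$, this product is a unit times $\vartheta_V$. So
\[
[V]:=\sigma\,\vartheta_V^{-1}u^{-\ell}
\]
is an $\cN$-invariant generator of ${}^{-\ell}\cK_0(S^V,\infty)$. By excision, the
collapse map takes it to an invariant section $[M]$ of
${}^{-\ell}\cK_0(M,\partial M)$.

A homology class of $(LM,L\partial M)$ comes from a finite pair, and a cohomology
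class can be restricted to that pair. This defines an $\cN$-equivariant cap
product, and hence a map
\[
-\cap[M]:{}^k\cK^m(M)\longrightarrow{}^{k-\ell}\cK_{-m}(M,\partial M).
\]
Near $x$ it is, up to a unit, the cap product with the fundamental class of the
codimension zero submanifold $M^{F_x}\subseteq V^{F_x}$. This is an isomorphism,
by Poincar\'e--Lefschetz duality in equivariant K-theory \cite[Ch.~III]{LMS}. The
statements for $k>\ell$ now follow from theorem \ref{main}.

For sharpness, let $M$ be a tubular neighborhood of the sphere
$S^V\subset V\oplus\C$. The representation $V\oplus\C$ also has index $\ell$. The
line bundle $\cK^0(S^V,\infty)$ is dual to $\cK_0(S^V,\infty)$, and the latter
descends to $\cO(\ell)$. So ${}^k\cG^0(M)$ has a summand $\cO(k-\ell)$, and
$R^n\pi_*\cO(k-\ell)\neq0$ for $k\leq\ell$.
\end{proof}

\begin{example}
Let $G=\SU(2)$ and $V=\C^2$, with weights $z^{\pm1}$. The Bott class of the
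constant loops in $S^V$ is a unit times $\sigma/(1-z)^2$. So $\sigma/(1-z)$ lies
in $\bK_0(S^V,\infty)$, and
\[
\Theta\Big(\frac{\sigma\,u^k}{1-z}\Big)=
\Big(\sum_{i\in\Z}\frac{q^{ki^2}z^{2ki}}{1-q^iz}\Big)\,\sigma\,u^k.
\]
This is an Appell--Lerch sum. Theorem \ref{main} places it in an
$\SL_2(\Z)$-equivariant vector bundle of rank $2k+2$ over $\fh$.
\end{example}

\section{Some comments on our results:}\label{remarks}

Any compact Lie group $H$, connected or not, embeds in a special unitary group
$G$. If $M$ is a finite $H$-complex, then $G\times_HM$ is a finite $G$-complex. So
theorems \ref{modular} and \ref{main} give modular $H$-equivariant theories at all
positive levels restricted from $G$. If $H$ has smaller rank than $G$, the induced
space has no $T$-fixed points. It is then neither a GKM-space nor equivariantly
formal (unless it is empty), so it is not covered by the modularity theorem of
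\cite{K} or the comparison theorem of \cite{Sp1}.

Coinvariants commute with extension of scalars. The module ${}^k\bV_*(M)$ is
therefore obtained from a module over $\Z[q^{\pm1}]$, namely the coinvariants of
the integral K-homology of $LM$. Our comparison with sections is nevertheless a
theorem over $\C$. We have not proved its analogue for the Tate curve over
$\Z((q))$. Nor have we treated twists by classes in $H^4_G(M;\Z)$ that are not
pulled back from a point.

\end{document}
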